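\documentclass{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\gr}{gr}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}

\begin{document}

\begin{frontmatter}

\title{A one-sided noetherian graded algebra of finite global dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a field of positive characteristic, of transcendence degree at least
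four over its prime field. We construct a connected graded $k$-algebra of finite
global dimension which is right noetherian but not left noetherian. It is a Koszul
domain with the Hilbert series and global dimension of a polynomial ring in six
variables. The asymmetry comes from the Frobenius map, which allows a linear
recurrence to vanish infinitely often in one direction only.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Let $A$ be a connected graded algebra over a field $k$. In general a chain
condition on one side of $A$ says little about the other side. The algebra
$k\langle x,y\rangle/(yx,y^2)$ is noetherian on exactly one side, and idealizers
give domains with the same behavior \cite{rog-id,sierra}. On the other hand, the
twisted homogeneous coordinate ring of an automorphism $\sigma$ and a
$\sigma$-ample sheaf is noetherian on both sides \cite{av,keeler}.

Finite global dimension makes a chain condition much more restrictive.
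In \cite{sz97}, Stephenson and Zhang proved that a right noetherian $A$ of finite
global dimension has finite GK-dimension. They also showed that noetherian algebras
of global dimension $2$ are Artin--Schelter regular, and in \cite{sz00} they
extended this to global dimension $3$ under additional hypotheses, which hold for
Koszul algebras.

In \cite{rs}, Rogalski and Sierra showed that regularity can fail in dimension $4$.
They found noetherian Koszul domains of global dimension $4$ which are not
Artin--Schelter Gorenstein. See \cite{rog-as} for a survey of these results.
Their examples are still noetherian on both sides, and to our knowledge it has
remained open whether a connected graded algebra of finite global dimension can be
noetherian on one side only. In this paper we show that it can.
Theorems~\ref{thm: koszul}, \ref{thm: right} and \ref{thm: left} give

\begin{theorem}\label{thm: main}
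Let $k$ be a field of characteristic $p>0$ containing elements $t,c_0,c_1,c_2$
which are algebraically independent over $\FF_p$. Put
$(\lambda_0,\lambda_1,\lambda_2)=(1,t,1+t)$. Let $A$ be the $k$-algebra with
generators $x_0,x_1,x_2,y_0,y_1,y_2$ of degree one and the fifteen relations
\begin{gather*}
\lambda_j\,u_iu'_j=\lambda_i\,u_ju'_i \qquad (u,u'\in\{x,y\},\ 0\le i<j\le 2),\\
(x_0+x_1+x_2)x_j-(c_0x_0+c_1x_1+c_2x_2)y_j+(ty_0+y_1+y_2)y_j=0 \quad (0\le j\le 2).
\end{gather*}
Then $A$ is a Koszul domain of global dimension $6$ with
$\dim_k A_n=\binom{n+5}{5}$. It is right noetherian, and it is not left noetherian.
\end{theorem}

It follows that there are such algebras in every global dimension $d\ge 6$. It also
follows that the Yoneda algebra of a finite-dimensional local algebra can be
noetherian on one side only. See Corollary~\ref{cor: final}.

The algebras of \cite{rs} come from a birational map of $\PP^1\times\PP^1$ which
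preserves a ruling and degenerates on two fibers. Our construction is modeled on
theirs. We use a birational map of $\PP^2\times\PP^1$ which covers an automorphism
$\sigma$ of $\PP^2$ and degenerates over two lines. We choose $\sigma$ so that
every forward orbit meets these lines finitely often, while some backward orbit
meets them infinitely often. This is possible because of the sequence
$(1+t)^n-t^n-1$ of Lech \cite{lech}, a phenomenon which Rogalski used in
\cite{rog-gen} to find dense orbits that are not critically dense.

The backward orbit quickly gives a left ideal which is not finitely generated.
Most of the work is on the right. There we regard $A$ as the ring of sections of a
bimodule algebra on the base $\PP^2$, in the sense of Van den Bergh \cite{vdb}. The
chain condition then reduces to a finiteness statement about products of
$2\times2$ matrices, which we prove in Section~\ref{sec: degrees} by estimating the
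degrees of continued fractions.

The construction depends on positive characteristic. We do not know whether there
is an example in characteristic zero, or one of global dimension $4$ or $5$.

\section{Transfer matrix properties}

We keep $k$, $t$, $c_i$ and $\lambda_i$ as in Theorem~\ref{thm: main}. Let
$C=k[v_0,v_1,v_2]$ and $\PP^2=\Proj C$. Let $\sigma$ be the automorphism of $C$
with $\sigma(v_i)=\lambda_i^{-1}v_i$. For $j\in\ZZ$ define linear forms
\begin{gather*}
f_j=\sigma^j(v_0+v_1+v_2),\qquad g_j=\sigma^j(tv_0+v_1+v_2),\\
\ell_j=\sigma^j(c_0v_0+c_1v_1+c_2v_2).
\end{gather*}
We call the lines $f_j=0$ and $g_j=0$ \emph{special}. They are defined over
$\FF_p(t)$, and they are pairwise distinct, since the ratio of the last two
coefficients determines $j$. The \emph{transfer matrices} are
\[
T_j=\begin{pmatrix}\ell_j&-g_j\\ f_j&0\end{pmatrix},\qquad \det T_j=f_jg_j .
\]
For fixed $n$, descending induction on $m\le n$ shows that the first row of
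$T_n\cdots T_m$ is $(\Delta_m,\,-g_m\Delta_{m+1})$, where
\begin{equation}\label{eq: continuant}
\Delta_{n+2}=0,\qquad \Delta_{n+1}=1,\qquad
\Delta_j=\ell_j\Delta_{j+1}-f_jg_{j+1}\Delta_{j+2}.
\end{equation}

\begin{lemma}\label{lem: forward}
Let $K\supseteq k$ be a field and let $0\ne w\in K^3$. Then $T_j(w)$ is invertible
for all $j\gg0$.
\end{lemma}

\begin{proof}
It is enough to show that if $(u_0,u_1,u_2)\in K^3$ is nonzero, then
\[
u_0+u_1t^{-j}+u_2(1+t)^{-j}\ne0\qquad\text{for } j\gg0 .
\]
After applying a suitable $\FF_p(t)$-linear functional, we may assume that the $u_i$
lie in $\FF_p(t)$. If $u_1\ne0$, then for $j\gg0$ the second term has a pole at $t=0$
of higher order than the others. If $u_2\neq0$, the same holds for the third term at
$t=-1$. Otherwise the sum is $u_0\ne0$.
\end{proof}

\begin{lemma}\label{lem: nonzero products}
Let $K\supseteq k$ be a field and let $0\ne w\in K^3$. Then
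$T_n(w)\cdots T_m(w)\ne0$ for all $m\le n$.
\end{lemma}

\begin{proof}
If $w$ lies on at most one special line, then no factor is zero and at most one
factor is singular. So the product is nonzero. If $w$ lies on two special lines, we
may scale $w$ to have entries in $\FF_p(t)$. By \eqref{eq: continuant}, the upper
left entry of the product is then a polynomial in $c_0,c_1,c_2$ over $\FF_p(t)$ whose
part of top degree is $\ell_m(w)\cdots\ell_n(w)\ne0$.
\end{proof}

\section{A bimodule algebra on the plane}

In this section we realize $A$ as a ring of sections and compute the resolution of
its trivial module. Let $V=kx\oplus ky$ and put
\[
r_j=f_j\,x\otimes x-\ell_j\,x\otimes y+g_j\,y\otimes y\ \in\ C_1\otimes V^{\otimes2}.
\]
We write $z\in V^*$ as the column vector with entries $z(x),z(y)$. Then
\begin{equation}\label{eq: pairing}
\langle z\otimes z',r_j\rangle=\det(z',T_jz).
\end{equation}

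\begin{definition}\label{def: algebra}
For integers $m\le n$, number the factors of $V^{\otimes(n-m)}$ by $m,\dots,n-1$.
Let $\mc{Z}_{m,n}$ be the cokernel of the map of sheaves on $\PP^2$
\[
\bigoplus_{j=m}^{n-2}V^{\otimes(j-m)}\otimes\Oh(-1)\otimes V^{\otimes(n-2-j)}
\longrightarrow V^{\otimes(n-m)}\otimes\Oh
\]
which inserts $r_j$ in positions $j,j+1$. Put $\mc{Z}_{m,n}=0$ if $m>n$.
Concatenation gives associative products
$\mc{Z}_{l,m}\otimes\mc{Z}_{m,n}\to\mc{Z}_{l,n}$. Since $\sigma(r_j)=r_{j+1}$, there
are isomorphisms
\[
\sigma:H^q(\mc{Z}_{m,n}(d))\to H^q(\mc{Z}_{m+1,n+1}(d))
\]
compatible with these products. Define
\[
A=\bigoplus_{n\ge0}H^0(\mc{Z}_{0,n}(n)),\qquad
\alpha\cdot\beta=\alpha\,\sigma^m(\beta)\quad\text{for }\alpha\in A_m .
\]
\end{definition}

Theorem~\ref{thm: koszul} will show that this is the algebra of
Theorem~\ref{thm: main}. If $R$ is a commutative $k$-algebra and $w\in R^3$ is
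unimodular, we write $Z_{m,n}(R)$ for the pullback of $\mc{Z}_{m,n}$ along
$w:\Spec R\to\PP^2$. In this situation $f_j,g_j,\ell_j,r_j,T_j$ are understood to be
evaluated at $w$.

\begin{lemma}\label{lem: fibers}
Let $K\supseteq k$ be a field, let $0\ne w\in K^3$, and write $Z_{m,n}=Z_{m,n}(K)$.
Let $m<n$.
\begin{enumerate}
\item\label{fibers1} We have $\dim_K Z_{m,n}=n-m+1$, and there is an exact sequence
\[
0\to Z_{m+2,n}\xrightarrow{\ r_m\ }V\otimes Z_{m+1,n}\to Z_{m,n}\to0 .
\]
\item\label{fibers2} Let $\xi\in V\otimes K$ and $z\in V^*\otimes K$ be nonzero, with
$z(\xi)=0$. If $T_{n-2}\cdots T_mz\ne0$, then left multiplication
$\xi:Z_{m+1,n}\to Z_{m,n}$ is injective with one-dimensional cokernel.
\item\label{fibers3} If $T_j$ is invertible for all $j\ge m$, then the spaces
$Z_{i,j}$ with $m\le i\le j$ can be identified with the spaces of binary forms of
degree $j-i$, so that concatenation becomes multiplication of forms.
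\end{enumerate}
\end{lemma}

\begin{proof}
In the situation of (\ref{fibers2}), put $z_j=T_{j-1}\cdots T_mz$, so that $z_m=z$.
We claim that the dual of the cokernel is spanned by
$z_m\otimes\dots\otimes z_{n-1}$. This is clear for $n=m+1$. For larger $n$,
induction shows that each element of the dual has the form
$z_m\otimes\dots\otimes z_{n-2}\otimes z'$. By \eqref{eq: pairing}, the remaining
relation $r_{n-2}$ says exactly that $z'$ is a multiple of $z_{n-1}$. This proves the
claim.

By Lemma~\ref{lem: nonzero products} such a $z$ always exists, so
$\dim Z_{m,n}\le\dim Z_{m+1,n}+1$. The sequence in (\ref{fibers1}) is right exact by
definition, so $\dim Z_{m,n}\ge2\dim Z_{m+1,n}-\dim Z_{m+2,n}$. By induction on $n-m$,
both bounds equal $n-m+1$. The injectivity statements in (\ref{fibers1}) and
(\ref{fibers2}) follow by counting dimensions.

In (\ref{fibers3}) each $r_j$ is a nondegenerate tensor. So we may successively
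choose bases $e_1,e_2$ in positions $m,m+1,\dots$ in which every $r_j$ becomes
$e_1\otimes e_2-e_2\otimes e_1$.
\end{proof}

Thus $\mc{Z}_{m,n}$ is locally free, and for $m<n$ we have an exact sequence
\begin{equation}\label{eq: sheaf sequence}
0\to\mc{Z}_{m+2,n}(-1)\to V\otimes\mc{Z}_{m+1,n}\to\mc{Z}_{m,n}\to0 .
\end{equation}

\begin{lemma}\label{lem: vanishing}
If $q>0$, $n\ge0$ and $d\ge\lfloor n/2\rfloor-2$, then $H^q(\mc{Z}_{m,m+n}(d))=0$.
\end{lemma}

\begin{proof}
For $n\le1$ the sheaf is a sum of copies of $\Oh(d)$ with $d\ge-2$. The general case
follows from \eqref{eq: sheaf sequence} by induction on $n$.
\end{proof}

\begin{theorem}\label{thm: koszul}
The algebra $A$ of Definition~\ref{def: algebra} is a Koszul domain of global
dimension $6$ with $\dim_k A_n=\binom{n+5}{5}$. It has the presentation given in
Theorem~\ref{thm: main}.
\end{theorem}

\begin{proof}
A nonzero section of a locally free sheaf is nonzero at the generic point of $\PP^2$.
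So $A$ is a domain by Lemma~\ref{lem: fibers}(\ref{fibers3}).

For $0\le i\le3$ let $B^i=\bigoplus_{n\ge0}H^0(\mc{Z}_{0,n}(n-i))$. This is a graded
right $A$-module, and $B^0=A$. By Lemma~\ref{lem: vanishing}, the sheaf
$\mc{Z}_{0,n}(n-i)$ has no higher cohomology unless $(n,i)=(0,3)$. Take $m=0$ in
\eqref{eq: sheaf sequence}, twist by $n-i$, and identify the sections of the first two
terms by means of $\sigma^2$ and $\sigma$. We obtain exact sequences of right
$A$-modules
\[
0\to B^{i-1}(-2)\to B^{i-1}(-1)^{\oplus2}\to B^i\to0\qquad(1\le i\le3).
\]
Taking mapping cones, $B^i$ has a free resolution whose $j$th term is generated in
degree $i+j$ and has rank $\binom ij2^{i-j}$.

Next tensor the Koszul complex of $v_0,v_1,v_2$ with $\mc{Z}_{0,n}(n)$. For $n\ge1$ it
stays exact on global sections. Hence we have an exact sequence of right $A$-modules
\[
0\to B^3\to(B^2)^{\oplus3}\to(B^1)^{\oplus3}\to A\to k\to0 .
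\]
So $k_A$ has a free resolution whose $n$th term is generated in degree $n$. The rank
of this term is the coefficient of $u^n$ in $(1+2u+u^2)^3=(1+u)^6$. A linear
resolution is minimal. Thus $A$ is Koszul of global dimension $6$, with Hilbert series
$(1-u)^{-6}$.

In particular $A$ is quadratic. We have $A_1=C_1\otimes V$, with basis $x_i=v_ix$ and
$y_i=v_iy$, and $A_2=(C_2\otimes V^{\otimes2})/C_1r_0$. For $u,u'\in\{x,y\}$ the
product is $u_i\cdot u'_j=\lambda_j^{-1}v_iv_j\,u\otimes u'$. The first twelve
relations of Theorem~\ref{thm: main} therefore span the kernel of
$A_1^{\otimes 2}\to C_2\otimes V^{\otimes2}$, and the last three map to
$\lambda_j^{-1}v_jr_0$.
\end{proof}

\section{Continued fractions and degrees}\label{sec: degrees}

The goal of this section is Proposition~\ref{prop: finitely many divisors}, which
says that the transfer matrices kill a given vector along only finitely many
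divisors. We begin with a transcendence statement.

Let $F\supseteq\FF_p(t)$ be a field and let $s,h$ be indeterminates. For a nonzero
integer $e$, put
\[
l_e=(t^e-1)+\bigl((1+t)^e-1\bigr)s ,
\]
and let $e^+$ denote $e+1$ if $e>0$ and $e-1$ if $e<0$. Given elements
$\beta_e\in F$ for $e\ne0$, consider the equations
\begin{equation}\label{eq: formal system}
\theta=\tau_1+\tau_{-1},\qquad
\tau_e=\frac{\beta_eh}{l_e+h\theta-h\tau_{e^+}} .
\end{equation}
Solving order by order in $h$, we see that they have a unique solution in
$hF(s)[[h]]$. Each coefficient of the solution is a polynomial over $\FF_p(t,s)$,
independent of $F$, in finitely many of the $\beta_e$.

\begin{lemma}\label{lem: transcendence}
For every $d$ there is an integer $M\ge1$ with the following property. For any $F$
and any $(\beta_e)$ with $\beta_1\cdots\beta_M\ne0$, no nonzero polynomial $G$ over
$F$ of degree at most $d$ satisfies $G(s,h,\theta)\equiv0\pmod{h^M}$.
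\end{lemma}

\begin{proof}
Suppose there is a counterexample for every $M$. The vanishing of one coefficient of
$G(s,h,\theta)$ is a finite system of polynomial equations over $\FF_p(t)$ in the
$\beta_e$ and the coefficients of $G$. So an ultraproduct gives a field $F$, elements
$\beta_e$ with $\beta_e\ne0$ for all $e>0$, and a polynomial $G\ne0$ with
$G(s,h,\theta)=0$.

We first recall Eisenstein's argument that the coefficients of
$\theta=\sum\theta_nh^n$ then have only finitely many poles in all. The extension
$F(s)((h))/F(s,h)$ is separable \cite[\S32]{mat}. So we may choose $G$ whose
derivative in the last variable is nonzero at $\theta$, say with leading term
$\delta(s)h^\kappa$. For $n>\kappa$, the coefficient of $h^{n+\kappa}$ in
$G(s,h,\theta)$ is $\delta\theta_n$ plus a polynomial in
$s,\theta_1,\dots,\theta_{n-1}$. Hence every $\theta_n$ lies in
$F[s,\theta_1,\dots,\theta_\kappa,\delta^{-1}]$.

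We now produce infinitely many poles. Let $\zeta_e\in\FF_p(t)^\times$ be the root of
$l_e$. Then
\[
\zeta_{-e}=\Bigl(\frac{1+t}{t}\Bigr)^{e}\zeta_e\ne\zeta_e,
\qquad \zeta_{p^r}=t^{-p^r}-1 .
\]
It suffices to show that each $\zeta=\zeta_{p^r}$ is a pole of some $\theta_n$. For
$\phi\in F(s)[[h]]$, let $o(\phi)\le\infty$ be the least exponent of $h$ whose
coefficient has a pole at $\zeta$. Suppose that $o(\theta)=\infty$. Then
\eqref{eq: formal system} gives
\[
o(\tau_e)=
\begin{cases}
\infty&\text{if }\beta_e=0,\\
1&\text{if }\beta_e\ne0\text{ and }\zeta_e=\zeta,\\
o(\tau_{e^+})+2&\text{if }\beta_e\ne0\text{ and }\zeta_e\ne\zeta .
\end{cases}
\]
Call $e$ \emph{active} if $\beta_{e'}\ne0$ for all $e'$ with the sign of $e$ and
$|e'|\le|e|$. All positive integers are active. Choose an active $i$ with
$\zeta_i=\zeta$ and $|i|$ minimal, and let $\epsilon=\pm1$ be its sign. Then
$o(\tau_\epsilon)=2|i|-1$. No active $e$ of the opposite sign with $|e|\le|i|$ has
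$\zeta_e=\zeta$, by minimality and because $\zeta_{-i}\ne\zeta_i$. So
$o(\tau_{-\epsilon})\ge2|i|+1$. Thus $o(\theta)=2|i|-1$, a contradiction.
\end{proof}

Let $\Sigma\subseteq\Aff^3$ be an irreducible variety over an algebraically closed
field. Let $\widetilde\Sigma$ be the normalization of its closure in $\PP^3$, and let
$H$ be the hyperplane class. The \emph{height} of a rational map
$(\phi_0:\phi_1):\Sigma\dashrightarrow\PP^1$ is the $H$-degree of the pullback of a
general point. Since principal divisors have degree zero, the height equals
\begin{equation}\label{eq: height}
-\sum_E\min\bigl(\nu_E(\phi_0),\nu_E(\phi_1)\bigr)\,(H^{\dim\Sigma-1}\cdot E),
\end{equation}
where $E$ runs over the prime divisors of $\widetilde\Sigma$.

\begin{lemma}\label{lem: height}
For every $b\ge1$ there is an integer $N_0$ with the following property. Let
$F\supseteq\FF_p(t)$ be algebraically closed, let $N\ge N_0$, let
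$0\ne(u_0,u_1,u_2)\in F^3$, and let $\gamma_0,\dots,\gamma_N\in F^\times$. Define
polynomials on $\Aff^3=\Spec F[q_0,q_1,q_2]$ by $\psi_{-1}=0$, $\psi_0=1$ and
\[
\psi_{i+1}=L_i\psi_i-\gamma_i\psi_{i-1},\qquad
L_i=u_0q_0+u_1t^iq_1+u_2(1+t)^iq_2\qquad(0\le i\le N).
\]
Suppose either that $\Sigma=\Aff^3$, or that $\Sigma$ is an irreducible surface of
degree at most $b$ and $u_0u_1u_2\ne0$. Then $(\psi_N:\psi_{N+1})$ has height greater
than $b$ on $\Sigma$.
\end{lemma}

\begin{proof}
Let $M$ be given by Lemma~\ref{lem: transcendence} for $d=2b$, and put $N_0=b+2M+2$.
Running the recurrence backwards shows that $\psi_i$ and $\psi_{i+1}$ have no common
zero in $\Aff^3$. So only divisors $E$ at infinity contribute to \eqref{eq: height},
and there is at least one such divisor. Fix one, and put
\[
|\phi|=2^{-\nu_E(\phi)},\qquad \rho=\max(|q_0|,|q_1|,|q_2|)\ge2,\qquad
\mu_i=\max(|\psi_i|,|\psi_{i+1}|).
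\]
It suffices to prove that $\mu_N\ge\rho^{N-2M-1}$.

We have $|L_i|\le\rho$, with equality unless the image of $E$ lies in the line $L_i=0$
of the plane at infinity. This never happens if $\Sigma=\Aff^3$. If $\Sigma$ is a
surface, then the image of $E$ is a curve and the lines are distinct. So it happens for
at most one index in $[0,N]$, which we call $j$.

Say that $i$ is \emph{rising} if $|\psi_{i+1}|\ge|\psi_i|$. Thus $-1$ is rising and
$\mu_{-1}=1$. If $i-1$ is rising and $i\ne j$, then $i$ is rising and
$\mu_i=\rho\mu_{i-1}$. In all cases the recurrence gives
$\mu_i\ge\rho^{-1}\mu_{i-1}$. So the required bound holds if $j$ does not exist, if
$j+M>N$, or if one of $j,\dots,j+M$ is rising. We show that no other case occurs.

Suppose then that $\Sigma$ is a surface, that $j+M\le N$, and that
$|\psi_{i+1}|<|\psi_i|$ for $j\le i\le j+M$. Note that $|\psi_i|=\rho^i$ for
$0\le i\le j$. Define elements of the valuation ring $\Oh_E$ by
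\[
\tau'_e=\frac{\psi_{j+e}}{\psi_{j+e-1}}\quad(1\le e\le M+1),\qquad
\tau'_{-e}=\frac{\gamma_{j-e+1}\psi_{j-e}}{\psi_{j-e+1}}\quad(1\le e\le j),
\]
and $\tau'_{-e}=0$ for $e>j$. Put $\beta_e=\gamma_{j+e}$ for $1\le e\le M$ and
$\beta_{-e}=\gamma_{j-e+1}$ for $1\le e\le j$. Let all other $\beta_e$ be zero. Now
make the birational change of coordinates
\[
\theta'=L_j,\qquad h=\frac1{u_1t^jq_1},\qquad s=\frac{u_2(1+t)^jq_2}{u_1t^jq_1},
\]
so that $L_{j+e}=\theta'+l_e/h$. Since $E$ maps onto the line $L_j=0$ at infinity, we
have $|h|=\rho^{-1}$, and $s$ is a unit of $\Oh_E$ whose residue is transcendental over
$F$. Hence $F(s)[h]\subseteq\Oh_E$ and $h^M\Oh_E\cap F(s)[h]=h^MF(s)[h]$.

The recurrence for the $\psi_i$ says that $\theta'=\tau'_1+\tau'_{-1}$, and that
$\theta'$ and the $\tau'_e$ satisfy the second equation of \eqref{eq: formal system}
for $0<|e|\le M$. Let $\theta,\tau_e$ be the formal solution for these $\beta_e$.
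Induction on $r\le M$ gives
\[
\theta'\equiv\theta,\qquad \tau'_e\equiv\tau_e\pmod{h^r}\qquad(0<|e|\le M+1-r).
\]
The equation of $\Sigma$, multiplied by $h^b$, is a nonzero polynomial relation
$G(s,h,\theta')=0$ of degree at most $2b$. Therefore
$G(s,h,\theta)\equiv0\pmod{h^M}$, contrary to the choice of $M$.
\end{proof}

\begin{definition}
A pair $(R,w)$ is \emph{admissible} if $R$ is a finitely generated commutative
$k$-algebra, $w\in R^3$ is unimodular, and $w:\Spec R\to\PP^2$ has finite fibers.
\end{definition}

\begin{proposition}\label{prop: finitely many divisors}
Let $k$ be algebraically closed, and let $(R,w)$ be admissible with $R$ a domain.
Suppose that $f_jg_j\ne0$ in $R$ for all $j\ge m$, and let $0\ne z\in R^2$. Then there
are only finitely many primes $\mf{p}$ of height one such that
$T_n\cdots T_mz\equiv0\pmod{\mf{p}}$ for some $n\ge m$.
\end{proposition}

\begin{proof}
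The vectors $z$ and $T_n\cdots T_mz$ are nonzero, so each of them vanishes modulo only
finitely many primes of height one. Let $\mf{p}$ be as in the statement, with
$z\not\equiv0$, and take $n$ minimal. It suffices to bound $n$ independently of
$\mf{p}$, and we may assume $n>m$. Let $\bar w,\bar z$ be the images of $w,z$ in the
residue field $K'$ of $\mf{p}$. Scale $\bar w$ so that one coordinate is $1$. For the
rest of the proof, forms and matrices are evaluated at $\bar w$ unless they are being
used as equations.

The matrix $T_n$ is singular. If $T_j$ were singular with $m\le j<n$, then the nonzero
vector $T_j\cdots T_m\bar z$ would span its image. This would give $T_n\cdots T_j=0$,
contrary to Lemma~\ref{lem: nonzero products}. So $f_jg_j\ne0$ for $m\le j<n$. Put
$n'=n$ if $g_n\ne0$ and $n'=n-1$ if $g_n=0$. In the second case the kernel of $T_n$
consists of the vectors with first entry zero. So in both cases the first row of
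$T_{n'}\cdots T_m$ kills $\bar z$, and $f_jg_{j+1}\ne0$ for $m\le j<n'$.

We now treat the $c_i$ as variables. Choose an algebraically closed subfield
$k_0\subset k$ containing $t$ such that $c=(c_0,c_1,c_2)$ is a transcendence basis of
$k/k_0$. Let $\Gamma\subseteq\PP^3\times\PP^2\times\PP^1$ be the $k_0$-variety with
generic point $((1:c),w,z)$, and let $b$ be its degree in the Segre embedding. Note
that $b$ does not depend on $\mf{p}$. Let $\Gamma'\subseteq\Gamma$ be the $k_0$-variety
with generic point $((1:c),\bar w,\bar z)$. By admissibility,
\[
\dim\Gamma=3+\dim R,\qquad \dim\Gamma'=3+\dim R/\mf{p}=\dim\Gamma-1 .
\]
So $\Gamma'$ is an irreducible component of the section of $\Gamma$ by $f_n=0$ or by
$g_n=0$.

Let $F$ be the algebraic closure of $k_0(\bar w)$ in an algebraic closure of $K'$. Let
$S\subseteq\PP^3\times\PP^1$ be the $F$-variety with generic point $((1:c),\bar z)$. It
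is an irreducible component of the fiber of $\Gamma'_F$ over $\bar w$. In passing from
$\Gamma$ to $\Gamma'$ to $S$, we have taken components of linear sections in the Segre
embedding. Hence $\deg S\le b$ by B\'ezout's theorem \cite[Example~12.3.1]{fulton}.

Let $\Sigma\subseteq\Aff^3$ be the $F$-variety with generic point $c$. If $F=k_0$, then
$\Sigma=\Aff^3$. Otherwise $\bar w$ is a generic point of a special line over $k_0$. In
that case no coordinate of $\bar w$ is zero, and $\dim\Sigma\ge2$. Put $N=n'-m$ and
\[
u_a=\lambda_a^{-n'}\bar w_a\quad(0\le a\le2),\qquad \gamma_0=1,\qquad
\gamma_i=f_{n'-i}\,g_{n'-i+1}\quad(1\le i\le N).
\]
These elements lie in $F$, and in the notation of Lemma~\ref{lem: height} we have
$L_i(c)=\ell_{n'-i}$. By \eqref{eq: continuant}, the first row of $T_{n'}\cdots T_m$ is
$(\psi_{N+1}(c),-g_m\psi_N(c))$. So $S$ is the closure of the graph of
$(g_m\psi_N:\psi_{N+1})$ over $\Sigma$, where $g_m\in F^\times$.

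If $H_1,H_2$ are the hyperplane classes of $\PP^3$ and $\PP^1$, and $e=\dim S$, then
\[
b\ge\deg S=(H_1^e\cdot S)+e\,(H_1^{e-1}H_2\cdot S).
\]
Thus the degree of $\Sigma$ and the height of $(\psi_N:\psi_{N+1})$ on $\Sigma$ are both
at most $b$. Lemma~\ref{lem: height} gives $N<N_0$, so $n\le m+N_0$.
\end{proof}

\section{Right noetherianity}

For $(R,w)$ as above, $Z_m(R)=\bigoplus_{n\ge m}Z_{m,n}(R)$ is a cyclic graded right
module over the free algebra $R\langle x,y\rangle$, where $R$ has degree zero. In this
section all submodules are graded, and a module is called noetherian if its graded
submodules satisfy the ascending chain condition. The next lemma lets us shrink
$\Spec R$.

\begin{lemma}\label{lem: shrink}
Let $R$ be a commutative noetherian ring and let $a\in R$. Let $P$ be a graded right
$R\langle x,y\rangle$-module such that each $P_n$ is finitely generated over $R$ and
$P/aP$ is noetherian. If an ascending chain of submodules of $P$ stabilizes after
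inverting $a$, then it stabilizes.
\end{lemma}

\begin{proof}
After factoring out a member of the chain, we may assume that the chain lies in the
$a$-power torsion submodule $P'\subseteq P$. Let $\gr P=\bigoplus_i a^iP/a^{i+1}P$. This
is a quotient of the polynomial module $(P/aP)[u]$. So its bigraded submodules satisfy
the ascending chain condition, by the Hilbert basis theorem. For each $n$ we have
$P'_n\cap a^iP_n=a^iP'_n=0$ when $i\gg0$. Hence two nested submodules of $P'$ with the
same associated graded submodule of $\gr P$ are equal.
\end{proof}

\begin{proposition}\label{prop: local noetherian}
Let $k$ be algebraically closed and let $(R,w)$ be admissible. Then $Z_m(R)$ is
noetherian for every $m$.
\end{proposition}

\begin{proof}
We use induction on $\dim R$, the zero ring being trivial. Since $R$ has a finite
filtration with factors $R/\mf{p}$, we may assume that $R$ is a domain. Then
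$Z_m(R)/aZ_m(R)$ is noetherian for all $a\ne0$, so Lemma~\ref{lem: shrink} applies to
every quotient of $Z_m(R)$. The same holds for every admissible domain of the same
dimension.

By Lemma~\ref{lem: forward}, there is $m'\ge m$ with $f_jg_j\ne0$ for all $j\ge m'$. The
submodule $Z_m(R)_{\ge m'}$ is a quotient of a finite sum of copies of $Z_{m'}(R)$, and
the factor module is finitely generated over $R$. So we may assume $m=m'$.

Consider an ascending chain of nonzero submodules of $Z_m(R)$. By
Lemma~\ref{lem: fibers}(\ref{fibers3}), its first term contains an element
$0\ne\eta\in Z_{m,n}(R)$ with $n>m$, and
\[
\eta=\xi_m\xi_{m+1}\cdots\xi_{n-1},\qquad \xi_j\in V\otimes K',
\]
for some finite extension $K'$ of the fraction field of $R$. For suitable $a\ne0$, the
integral closure $R'$ of $R[1/a]$ in $K'$ is finite and free over $R[1/a]$ and contains
the coordinates of the $\xi_j$. By faithful flatness and Lemma~\ref{lem: shrink}, it is
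enough that the chain stabilize after tensoring with $R'$. So we may assume that $R$ is
normal and that $\xi_j\in V\otimes R$. Now $Z_m(R)/\eta Z_n(R)$ has a finite filtration
whose factors are quotients of the modules
\[
Q=Z_j(R)/\xi_jZ_{j+1}(R)\qquad(m\le j<n).
\]
It remains to show that each such $Q$ is noetherian.

Let $0\ne z\in V^*\otimes R$ annihilate $\xi_j$. By
Proposition~\ref{prop: finitely many divisors} and Lemma~\ref{lem: shrink}, we may
invert one more element and assume that none of the vectors
$z,\,T_jz,\,T_{j+1}T_jz,\dots$ vanishes modulo a prime of height at most one. Then
Lemma~\ref{lem: fibers}(\ref{fibers2}) shows that for $i\ge j$
\[
0\to Z_{j+1,i}(R)\xrightarrow{\ \xi_j\ }Z_{j,i}(R)\to Q_i\to0
\]
is a projective resolution, and that $Q_i$ is free of rank one at all primes of height at
most one. If $\mf{q}$ is an associated prime of $Q_i$, then $R_{\mf{q}}$ has depth at
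most one by the Auslander--Buchsbaum formula. As $R$ is normal, $\mf{q}$ has height at
most one, and so $\mf{q}=0$. Thus every $Q_i$ is torsion-free of rank one.

A nonzero submodule of $Q$ therefore contains $aQ_i$ for some $i$ and some $a\ne0$, and
hence contains $aQ_{\ge i}$. The module $Q/aQ_{\ge i}$ is noetherian, because $Q/aQ$ is
noetherian and $aQ/aQ_{\ge i}$ is finitely generated over $R$. So $Q$ is noetherian.
\end{proof}

We pass from sheaves to sections by the ampleness argument of \cite{av,vdb}, which is
short enough to include.

\begin{theorem}\label{thm: right}
The algebra $A$ is right noetherian.
\end{theorem}

\begin{proof}
By faithful flatness we may assume that $k$ is algebraically closed. Regard
$\mc{Z}_m=\bigoplus_n\mc{Z}_{m,n}$ as a sheaf of graded right
$\Oh\langle x,y\rangle$-modules. Call a finite direct sum of modules
$\mc{Z}_m\otimes\Oh(e)$ \emph{standard}. By Proposition~\ref{prop: local noetherian},
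applied to the three coordinate charts, the quasi-coherent submodules of a standard module
satisfy the ascending chain condition.

Let $\mc{K}$ be such a submodule. We claim that $H^q(\mc{K}_n(n))=0$ for $q>0$ and
$n\gg0$. For a standard module this is Lemma~\ref{lem: vanishing}. In general, every map
$\Oh(e)\to\mc{K}_m$ extends by concatenation to a map
$\mc{Z}_m\otimes\Oh(e)\to\mc{K}$. So the chain condition gives an exact sequence
$0\to\mc{K}'\to\mc{P}\to\mc{K}\to0$ with $\mc{P}$ standard. The claim follows by
descending induction on $q$, since it is trivial for $q>2$.

Now let $J$ be a graded right ideal of $A$. Each $\alpha\in J_d$ defines a map
$\mc{Z}_d\otimes\Oh(-d)\to\mc{Z}_0$. Let $\mc{J}$ be the sum of the images. Finitely many
elements $\alpha_i\in J_{d_i}$ already give a surjection
\[
\bigoplus_i\mc{Z}_{d_i}\otimes\Oh(-d_i)\to\mc{J}.
\]
Apply the claim to its kernel, and note that
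$H^0(\mc{Z}_{d,n}(n-d))=\sigma^d(A_{n-d})$. For $n\gg0$ we obtain
\[
J_n\subseteq H^0(\mc{J}_n(n))=\sum_i\alpha_iA_{n-d_i}\subseteq J_n .
\]
So $J$ is finitely generated. An $\mathbb{N}$-graded ring whose graded right ideals are
finitely generated is right noetherian.
\end{proof}

\section{Frobenius powers and left ideals}

Left ideals of $A$ involve the matrices $T_j$ with $j\ll0$, and in that direction
Lemma~\ref{lem: forward} fails. Let $w=(1,1,-1)$. Then for all $e\ge1$,
\begin{equation}\label{eq: lech}
f_{-p^e}(w)=1+t^{p^e}-(1+t)^{p^e}=0 .
\end{equation}

\begin{theorem}\label{thm: left}
The algebra $A$ is not left noetherian.
\end{theorem}

\begin{proof}
By a \emph{path} we mean a sequence $z=(z_j)_{j\le-1}$ of nonzero vectors of $V^*$ with
\[
\det(z_{j+1},T_j(w)z_j)=0\qquad\text{for all }j\le-2 .
\]
Given either of $z_j,z_{j+1}$, this is one homogeneous linear equation for the other, so it
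always has a nonzero solution. By \eqref{eq: pairing}, a path defines linear functionals
\[
\varepsilon_z:A_n\to k,\qquad
\varepsilon_z(\alpha)=\bigl\langle z_{-n}\otimes\dots\otimes z_{-1},\
(\sigma^{-n}\alpha)(w)\bigr\rangle .
\]
For $\beta\in A_m$ and $\alpha\in A_n$ we have
$\sigma^{-m-n}(\beta\cdot\alpha)=\sigma^{-m-n}(\beta)\,\sigma^{-n}(\alpha)$. So
$\varepsilon_z(\alpha)=0$ implies $\varepsilon_z(\beta\cdot\alpha)=0$, and the kernels form
a graded left ideal $I(z)$. Since $\sigma$ fixes $v_0$ and $v_0(w)=1$, we also have
\begin{equation}\label{eq: evaluation}
\varepsilon_z\bigl((v_0\xi_n)\cdots(v_0\xi_1)\bigr)=z_{-n}(\xi_n)\cdots z_{-1}(\xi_1)
\qquad(\xi_i\in V).
\end{equation}

If $j=-p^e$, then the second row of $T_j(w)$ is zero by \eqref{eq: lech}. So if
$z_{j+1}=(1,0)^{\mathsf T}$, the condition at $j$ holds for every $z_j$. Put
$z_{1-p^e}=(1,0)^{\mathsf T}$ for all $e\ge1$, and fill in the remaining terms from left
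to right. This gives a path $z$.

Fix $n=p^e$ with $e\ge1$. There is a second path $z'$ such that $z'_j=z_j$ for $j>-n$, while
$z'_{-n}$ is not proportional to $z_{-n}$. Then $I(z)$ and $I(z')$ agree in degrees less
than $n$, but $I(z)_n\not\subseteq I(z')_n$ by \eqref{eq: evaluation}. Hence $I(z)$ is not
generated in degrees less than $n$. Since $e$ is arbitrary, $I(z)$ is not finitely generated.
\end{proof}

This completes the proof of Theorem~\ref{thm: main}. We close with two consequences.

\begin{corollary}\label{cor: final}
Let $k$ be a field of characteristic $p>0$ and of transcendence degree at least $4$ over
$\FF_p$.
\begin{enumerate}
\item For every $d\ge6$, there is a Koszul domain over $k$ of global dimension and
GK-dimension $d$ which is right noetherian but not left noetherian.
\item There is a local $k$-algebra $\Lambda$ of dimension $64$ such that
$\operatorname{Ext}^*_\Lambda(k,k)$ is noetherian on exactly one side.
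\end{enumerate}
\end{corollary}

\begin{proof}
For the first claim, adjoin $d-6$ central variables to $A$. The result is right noetherian
by the Hilbert basis theorem, and it has $A$ as a factor ring. For the second, let $\Lambda$
be the Koszul dual of $A$. Its Hilbert series is $(1+u)^6$, and its Yoneda algebra is $A$ or
$A^{\mathrm{op}}$, according to the convention used \cite[Chapter~2]{pp}.
\end{proof}

\end{document}
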